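# Green Functions of Interacting Quantum Systems in the Tsallis Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the Green functions of nonextensive statistical mechanics with normalized $q$-expectation values are evaluated for interacting lattice systems of large volume $V$, with rigorous error bounds. The self-consistency condition is solved along with them. The result covers $0<q<1$ and almost every chemical potential, at all temperatures in one dimension and at high temperatures in any dimension. Above an explicit threshold in $q$, the deviation from the Gibbs Green function is of order $1/V$, with an explicit coefficient that does not depend on $q$. This rate is optimal. The same argument improves the known $V^{-1/2}$ rate for the equivalence of quantum microcanonical and canonical ensembles. The corrections to linear response and to the transport equation are also given.

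PACS number(s): 05.30.-d, 05.30.Ch, 05.70.Ce

## I. INTRODUCTION

Lenzi, Mendes and Rajagopal [1], continuing Ref. [2], constructed a Green function theory for the Tsallis ensemble with normalized $q$-expectation values [3]. Their central formula expresses the $q$-Green function as a contour integral of Gibbs Green functions over complex temperatures. It contains a renormalized inverse temperature $\tilde\beta$, fixed by a self-consistency condition. For interacting particles, the integral was not evaluated and the condition was not solved.

Later work treated spectral methods, ideal gases and thermal field theory [4]. Thermodynamic arguments identify $1/\tilde\beta$ with the physical temperature [5]. Local agreement with the Gibbs state has been argued for the equivalent Rényi ensemble, assuming a Gaussian density of states [6].

The closest rigorous results concern the microcanonical ensemble. For classical systems, the $1/V$ correction of Lebowitz, Percus and Verlet [7] was proved in Ref. [8]. For interacting quantum lattice systems, the best bound known to me is $O(\sqrt{\ln V/V})$, due to Kuwahara and Saito [9], which improved Ref. [10] and also covers long-range forces. The recent quantum Berry–Esseen theorem [11] has an error larger than the probability of an energy window of fixed width. For $q<1$ the Tsallis ensemble is concentrated in just such a window.

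The purpose of this paper is to prove the expansion

$$
\tilde G^{(q)}=G^{(1)}-\frac12\left[1-\frac{1}{(1-q)\beta^2\kappa_2}\right]\frac{\partial}{\partial\beta}\left(\frac1{\kappa_2}\frac{\partial G^{(1)}}{\partial\beta}\right)+M+O\!\left(V^{-3}+V^{-\frac12-\frac{\theta}{1-q}}\right).
\tag{1}
$$

Here $G^{(1)}$ is the Green function of the Gibbs state with the same mean of $H-\mu N$, and $\kappa_2$ is the variance of that operator. The term $M=O(V^{-2})$ is explicit and independent of $q$, and $\theta>0$ is also explicit. The $1/V$ term has the form found classically in Ref. [7]. No smoothness of the density of states is assumed. The new ingredient is a bound on the partition function at complex temperature, valid for noncommuting interactions out to imaginary parts that grow as a power of $V$.

In Sec. II, Eq. (1) and the corresponding formula for $\tilde\beta$ are derived. In Sec. III they are applied to linear response, and in Sec. IV to the transport equation. Sec. V summarizes the results and their limits.

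## II. THE GREEN FUNCTION THEORY AT LARGE VOLUME

Consider a periodic lattice of $V=L^d$ sites, each carrying finitely many fermion or hard-core boson modes. Let $\Psi_x$ annihilate one chosen mode at $x$. The Hamiltonian $H$ is the sum of the translates of a fixed finite-range term that commutes with the particle number $N$. Write $K=H-\mu N=\sum_xk_x$.

The Gibbs mean with weight $e^{-\beta K}$ is denoted $\langle\cdot\rangle$. Thus $\beta>0$ is always a Gibbs inverse temperature, not the Lagrange multiplier of Ref. [1]. Constants $C,c>0$ do not depend on $L$. The symbol $O(V^{-\infty})$ means $O(V^{-m})$ for every $m$.

**The ensemble.** Fix $0<q<1$ and put $\nu=1/(1-q)$. With the usual cutoff, the density matrix of Refs. [1,3] is proportional to $[1-(1-q)\tilde\beta(K-\langle K\rangle_q)]_+^{\nu}$. The normalized $q$-expectation value and the self-consistency condition are therefore

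$$
\langle A\rangle_q=\frac{\mathrm{Tr}\,A\,(E-K)_+^{\nu-1}}{\mathrm{Tr}\,(E-K)_+^{\nu-1}},\qquad E=\langle K\rangle_q+\frac{\nu}{\tilde\beta}.
\tag{2}
$$

Each $E$ above the lowest level gives one solution, with $\tilde\beta$ read from the second equation.

For $E'>E$, the ratio $(E-k)_+/(E'-k)$ is nonincreasing in $k<E'$. Hence $\langle K\rangle_q$ increases with $E$, strictly so once two distinct levels lie below $E$. It runs continuously from the lowest level to the infinite-temperature mean. For each $\beta>0$ there is thus exactly one solution with

$$
\langle K\rangle_q=\langle K\rangle .
\tag{3}
$$

We label the solutions by this $\beta$.

**Green functions.** Let $\Lambda_x(R)$ be the cube of radius $R$ about $x$. An operator is *localized at $x$ on scale $\ell$* if its norm is at most $C$ and, for every $R$, it lies within $Ce^{-cR/\ell}$ of an operator supported in $\Lambda_x(R)$. An operator commuting with $N$ is *neutral*. A *local observable* is a neutral operator localized at the origin on scale 1. Its approximants can be taken neutral, and its translates are written $A_x$.

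By the Lieb–Robinson bound [12], truncating $H$ to $\Lambda_0(R)$ changes $\Psi_0(t)=e^{itH}\Psi_0e^{-itH}$ by at most $Ce^{C|t|-cR}$. Therefore, at fixed positions and times,

$$
\tilde G_n^{(q)}(1\ldots n,1'\ldots n')=i^{-n}\big\langle\mathcal T\,\Psi(1)\cdots\Psi(n)\Psi^\dagger(1')\cdots\Psi^\dagger(n')\big\rangle_q
$$

is the mean of a local observable. It suffices to evaluate such means.

**Clustering.** The derivation uses two properties of the Gibbs state. The first is required uniformly in a neighborhood of $(\beta,\mu)$.

*Property (C).* For neutral $A$ supported in $\Lambda_x(R)$ and neutral $B$ supported outside $\Lambda_x(R+r)$,

$$
|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C(1+R)^de^{-c\sqrt r}\,\|A\|\|B\|.
\tag{4}
$$

Moreover, there is a state $\langle\cdot\rangle_\infty$ of the infinite lattice such that $|\langle A\rangle-\langle A\rangle_\infty|\le Ce^{-c\sqrt L}\|A\|$ for $A$ supported in $\Lambda_0(L/4)$.

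In any dimension, (C) holds for $\beta$ below a threshold independent of $L$. This follows from Theorem 2 and Corollary 2 of Ref. [13] and their fermionic versions. These bound covariances at distance $r$, and the effect of truncating $K$ at distance $r$, by $e^{-r/\xi}$ times the sizes of the boundaries involved.

For $d=1$, (C) holds at every $\beta$. Fold the ring at $x$ into an open chain and, for fermions, apply the Jordan–Wigner transformation. Theorem 1 of Ref. [14] bounds the covariance of unit-norm operators at distance $r$ in such a chain by $Ce^{-c\sqrt r}$, which gives Eq. (4). Next delete the terms of $K$ that cross the boundary of $\Lambda_0(L/3)$. This replaces $e^{-\beta K}$ by $\Xi e^{-\beta K}\Xi^\dagger$, where $\Xi$ is exponentially localized at the cut and $\|\Xi^{\pm1}\|\le C$ [15]. By Eq. (4), $\langle A\rangle$ changes by at most $Ce^{-c\sqrt L}\|A\|$. The same cut on any longer ring gives the same truncated mean, which proves the second part.

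**Non-recurrence.** The second property concerns the occupied one-particle spectral weight. This is the positive measure $dm$ defined by $\langle\Psi_0^\dagger\Psi_0(t)\rangle_\infty=\int e^{-i\omega t}dm(\omega)$. Put

$$
\eta(t)^2=\int|e^{i(\mu-\omega)t}-1|^2\,e^{-\omega^2}dm(\omega).
$$

*Property (R).* For some $\sigma\ge0$ and all $t\neq0$, $\ \eta(t)\ge c\min(|t|,|t|^{-\sigma})$.

It is proved near the end of this section that (C) implies (R) for almost every $\mu$, unless $[H,\Psi_0]$ is a multiple of $\Psi_0$. For now assume both properties, and fix

$$
0<\theta<\theta'<\frac1{d+2\sigma},\qquad T=V^{\theta'}.
\tag{5}
$$

**Integral representation.** For $\nu\ge1$, let $w_\nu(y)=y^{\nu-1}e^{-\beta y}/\Gamma(\nu)$ for $y\ge0$, and $w_\nu(y)=0$ otherwise. Put $I_\nu[A]=\langle A\,w_\nu(E-K)\rangle$. Since $yw_\nu=\nu w_{\nu+1}$, Eq. (2) becomes

$$
\langle A\rangle_q=\frac{I_\nu[A]}{I_\nu[1]},\qquad\tilde\beta=\frac{I_\nu[1]}{I_{\nu+1}[1]}.
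\tag{6}
$$

The Fourier transform of $w_\nu$ is $(\beta-it)^{-\nu}$. Take a smooth $\chi$ supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. Then

$$
I_\nu[A]=\int\frac{dt}{2\pi}\,\frac{\chi(t/T)\,e^{-itE}}{(\beta-it)^{\nu}}\,\langle Ae^{itK}\rangle+\langle A\,r(E-K)\rangle,
\tag{7}
$$

where the remainder $r$ has Fourier transform $[1-\chi(t/T)](\beta-it)^{-\nu}$. Equation (7) is the contour representation of Ref. [1], taken along a vertical line and truncated. We evaluate it by the method of Edgeworth expansions and cumulant bounds, familiar for commuting random variables [16].

**Cumulants.** Define the ordered cumulant

$$
\langle X_0;\ldots;X_n\rangle=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}\Big\langle\prod_{i\in S}X_i\Big\rangle,
$$

where $\pi$ runs over the partitions of $\{0,\ldots,n\}$ and operators keep their order. It is the coefficient of $z_0\cdots z_n$ in $\ln\langle e^{z_0X_0}\cdots e^{z_nX_n}\rangle$. It therefore vanishes if all moments factorize between two nonempty groups of the operators. The absolute values of its coefficients sum to at most $C^nn^{2n}$.

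Let each $X_i$ be the translate by $x_i$ of an operator from a fixed finite list of local observables, with $x_0=0$. Put $b=\max|x_i|$. The sorted numbers $|x_i|$ have a gap of at least $b/n$. Replace each $X_i$ by its approximant of radius $\lfloor b/4n\rfloor$, and apply Eq. (4) across the gap to every moment. This gives

$$
|\langle X_0;\ldots;X_n\rangle|\le C^nn^{2n}(1+b)^de^{-c\sqrt{b/n}}.
\tag{8}
$$

At most $(2b+1)^{dn}$ configurations have a given $b$. The sum over $x_1,\ldots,x_n$ is therefore at most $(Cn)^{\gamma n}$, for some $\gamma=\gamma(d)\ge1$.

For a local observable $A$, put $a_n=(-\partial_\beta)^n\langle A\rangle=\langle A;K;\ldots;K\rangle$, and let $\kappa_n$ be the $n$th cumulant of $K$. We have shown that

$$
|a_n|\le(Cn)^{\gamma n},\qquad|\kappa_n|\le V(Cn)^{\gamma n}\qquad(n\ge1).
\tag{9}
$$

Expanding moments in cumulants also gives, for Hermitian $A$ and any set $S$ of sites,

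$$
\Big\langle\Big[\sum_{x\in S}(A_x-a_0)\Big]^{2m}\Big\rangle\le C_m|S|^m.
\tag{10}
$$

**The variance.** Write $\tau_z(X)=e^{izK}Xe^{-izK}$, and introduce the smoothed field

$$
\varphi=\int\frac{ds}{\sqrt{2\pi}}\,e^{-s^2/2}\,\Psi_0(s),\qquad
\tau_z(\varphi)=e^{i\mu z}\int\frac{ds}{\sqrt{2\pi}}\,e^{-(s-z)^2/2}\,\Psi_0(s).
$$

For $|\mathrm{Im}\,z|\le\beta$, the operator $\tau_z(\varphi)$ and its $z$-derivative are localized on scale $1+|\mathrm{Re}\,z|$. Cyclicity of the trace gives, for all $Y$ and $Z$,

$$
\langle Y\,\tau_{t+i\beta}(Z)\,e^{itK}\rangle=\langle ZY\,e^{itK}\rangle.
\tag{11}
$$

Let $\zeta=[K,\varphi]$ and $B=\varphi^\dagger\zeta-\zeta\,\tau_{i\beta}(\varphi^\dagger)$. By Eq. (11) with $t=0$, the mean of $B$ at inverse temperature $\beta'$ is $\langle\zeta\,(\tau_{i\beta'}-\tau_{i\beta})(\varphi^\dagger)\rangle_{\beta'}$. Differentiating at $\beta'=\beta$ gives $-\langle B;K\rangle=\langle\zeta^\dagger\zeta\rangle$.

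As $L\to\infty$, this tends to $\lim_{t\to0}\eta(t)^2/t^2>0$. On the other hand, averaging $B$ over translations and using the Schwarz inequality and Eq. (8) gives $|\langle B;K\rangle|\le C\sqrt{\kappa_2/V}$. Hence, for large $L$,

$$
cV\le\kappa_2\le CV.
\tag{12}
$$

**Small $t$.** Fix $0<\delta<1/(4\gamma)$. Let $p$ be an even integer nearest to $V^\delta$, and put $t_1=V^{-1/2+\delta/3}$ and $X=K-\langle K\rangle$. Define

$$
P(z)=\sum_{n=2}^p\frac{\kappa_nz^n}{n!},\qquad P_A(z)=\sum_{n=0}^p\frac{a_nz^n}{n!}.
$$

On $|z|\le2t_1$ we have $(Cp)^\gamma|z|\to0$. By Eq. (9), for fixed $j$ the terms of degree at least $j$ sum to $O(V|z|^j)$ in $P$ and to $O(|z|^j)$ in $P_A$. In particular $|P_Ae^P|\le Q:=C\exp(CV^{2\delta/3})$ on this disc. The $n$th Taylor coefficient of $P_Ae^P$ is thus at most $Q(2t_1)^{-n}$.

Through order $p$, these are also the Taylor coefficients of $\langle Ae^{zX}\rangle$. The case $A=1$ gives $\langle X^p\rangle/p!\le Q(2t_1)^{-p}$.

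For real $t$, the Taylor remainder of $\langle Ae^{itX}\rangle$ after order $p-1$ is at most $\|A\|\langle X^p\rangle|t|^p/p!$, as one sees in an eigenbasis of $K$. For $|t|\le t_1$, both functions therefore differ from their common Taylor polynomial by $O(Q2^{-p})$. Consequently

$$
\langle Ae^{itX}\rangle=P_A(it)\,e^{P(it)}+O(V^{-\infty}),\qquad|t|\le t_1.
\tag{13}
$$

**Large $t$.** The central estimate is that, uniformly in $t$,

$$
\langle Ae^{itK}\rangle=O(V^{-\infty}),\qquad t_1\le|t|\le T.
\tag{14}
$$

Classically, such bounds come from conditioning on part of the system [17] or from integrating over momenta [8]. Here we insert operators that leave the left side of Eq. (14) almost unchanged but have a very small mean square. They are built from Gaussian-filtered operators annihilating the purified Gibbs state, a device related to the one used for Gibbs sampling in Ref. [18].

Put

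$$
D=\varphi-\tau_t(\varphi),\qquad y=\varphi^\dagger D-D\,\tau_{t+i\beta}(\varphi^\dagger),\qquad\eta_L^2=\langle D^\dagger D\rangle.
$$

The operator $y$ is neutral. Both $D$ and $y$ are localized on scale $\ell=1+|t|$. Up to $O(V^{-\infty})$ they are supported within radius $R=\ell\ln^3V$, and $R=o(L)$ because $d\theta'<1$. Property (C) gives $\eta_L^2=\eta(t)^2+O(V^{-\infty})$. Property (R) then gives

$$
V\eta_L^2/\ell^d\ge cV^{\epsilon},\qquad\epsilon=\min\{2\delta/3,\ 1-(d+2\sigma)\theta'\}>0.
\tag{15}
$$

The operator $y$ satisfies, for every $Y$,

$$
\langle Yy\,e^{itK}\rangle=\langle[Y,\varphi^\dagger]D\,e^{itK}\rangle,\qquad
\langle y\rangle=\eta_L^2,\qquad
\langle y^\dagger y\rangle\le C\eta_L^2.
\tag{16}
$$

The first relation is Eq. (11). The second follows from its $t=0$ case, which gives $\langle D\,\tau_{t+i\beta}(\varphi^\dagger)\rangle=\langle\tau_t(\varphi^\dagger)D\rangle$. For the third, let $\rho$ be the Gibbs density matrix and take the Hilbert–Schmidt norm of

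$$
y\rho^{1/2}=\varphi^\dagger\,(D\rho^{1/2})-(D\rho^{1/2})\,\tau_{t+i\beta/2}(\varphi^\dagger).
$$

Now fix an integer $m$. Choose cubes $S_1,\ldots,S_m$ whose sides, mutual distances and distances from the origin are all at least $c_mL$. Define

$$
W_j=1-\frac1{|S_j|\,\eta_L^2}\sum_{x\in S_j}y_x.
$$

By Eq. (15), $\|W_j\|\le CV$. A fixed number of these factors therefore preserves errors $O(V^{-\infty})$.

For $x\in S_j$, the operator $Y=AW_1\cdots W_{j-1}$ commutes with $\varphi_x^\dagger$ up to such an error. Applying the first relation of Eq. (16) for $j=1,\ldots,m$ yields

$$
\langle Ae^{itK}\rangle=\langle AW\,e^{itK}\rangle+O(V^{-\infty}),\qquad W=W_1\cdots W_m.
$$

Since $e^{itK}$ is unitary and commutes with $\rho$, the Schwarz inequality bounds the first term on the right by $\|A\|\langle W^\dagger W\rangle^{1/2}$. By Eq. (4),

$$
\langle W^\dagger W\rangle=\prod_j\langle W_j^\dagger W_j\rangle+O(V^{-\infty}).
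$$

By the second relation of Eq. (16), $\langle W_j\rangle=0$. Each covariance $\langle y_x^\dagger;y_{x'}\rangle$ is $O(\eta_L^2)$ by the third relation, and is $O(V^{-\infty})$ for $|x-x'|>3R$ by Eq. (4). Thus

$$
\langle W_j^\dagger W_j\rangle=\frac{1}{|S_j|^2\eta_L^4}\sum_{x,x'\in S_j}\langle y_x^\dagger;y_{x'}\rangle\le\frac{C_mR^d}{V\eta_L^2}\le C_mV^{-\epsilon/2}.
$$

Hence $|\langle Ae^{itK}\rangle|\le C_mV^{-m\epsilon/4}$ for every $m$, which proves Eq. (14).

**The remainder in Eq. (7).** We have $|r(y)|\le CT^{1-\nu}$. For $\nu>1$ this follows by integrating the Fourier transform of $r$. For $\nu=1$ it holds because $w_1$ and its smoothed version are uniformly bounded. Two integrations by parts also give $|r(y)|\le CT^{-1-\nu}y^{-2}$. Together these imply

$$
|r(y)|\le CT^{1-\nu}F(Ty),\qquad F(s)=\frac{\sin^2(s/2)}{s^2}+\frac{\cos^2(s/2)}{(s-\pi)^2}\ge\frac{c}{1+s^2}.
$$

The function $F$ is bounded, and its Fourier transform is bounded and supported in $[-1,1]$. By Eqs. (12)–(14),

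$$
\langle F(T(E-K))\rangle\le\frac CT\int_{-T}^T|\langle e^{itK}\rangle|\,dt\le\frac{C}{T\sqrt V}.
$$

In $\langle(A-a_0)\,r(E-K)\rangle$ we may take $A$ Hermitian and replace it by its translation average. Apply the Hölder and Jensen inequalities in an eigenbasis of $K$, and use Eq. (10). The resulting bound is $C_mV^{-1/2}T^{1-\nu}(T\sqrt V)^{-1+1/(2m)}$. Since $\theta<\theta'$, taking $m$ large gives

$$
\langle r(E-K)\rangle=O(V^{-1/2-\nu\theta}),\qquad
\langle(A-a_0)\,r(E-K)\rangle=O(V^{-1-\nu\theta}).
\tag{17}
$$

**Evaluation of the integral.** Write $E=\langle K\rangle+\nu/\beta-\lambda$, and suppose for now that $\lambda$ is bounded. By Eqs. (13) and (14), the integral in Eq. (7) equals, up to $O(V^{-\infty})$,

$$
\beta^{-\nu}\int_{-t_1}^{t_1}\frac{dt}{2\pi}\,P_A(it)\exp\Big[i\lambda t+\sum_{n=2}^p\frac{\tilde\kappa_n(it)^n}{n!}\Big],\qquad
\tilde\kappa_n=\kappa_n+\frac{(n-1)!\,\nu}{\beta^n}.
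$$

Set $t=s/\sqrt{\tilde\kappa_2}$. Apart from $-s^2/2$, the exponent tends to zero uniformly, because $Vt_1^3\to0$. Expand it and $P_A$ in powers of $V^{-1/2}$. The remainder at order $j$ is at most $V^{-j/2}e^{-s^2/2}$ times a fixed polynomial in $|s|$. Odd orders are odd in $s$ and integrate to zero.

Put $\mathcal N_\nu=\beta^{-\nu}(2\pi\tilde\kappa_2)^{-1/2}$. Gaussian integration and Eq. (17) give

$$
\frac{I_\nu[1]}{\mathcal N_\nu}=1-\frac{\lambda^2}{2\kappa_2}+\frac{\lambda\kappa_3}{2\kappa_2^2}+\frac{\kappa_4}{8\kappa_2^2}-\frac{5\kappa_3^2}{24\kappa_2^3}+O(V^{-2}+V^{-\nu\theta}),
\tag{18}
$$

$$
\frac{I_\nu[A-a_0]}{\mathcal N_\nu}=O(V^{-1}+V^{-1/2-\nu\theta}).
\tag{19}
$$

At fixed $E$, replacing $\nu$ by $\nu+1$ replaces $\lambda$ by $\lambda+1/\beta$ and $\tilde\kappa_2$ by $\tilde\kappa_2+1/\beta^2$. Equations (2), (6) and (18) then give

$$
\langle K\rangle_q-\langle K\rangle=-\lambda+O(V^{-1}+V^{-\nu\theta}).
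$$

For large $V$ this has opposite signs at $\lambda=\pm1$. The unique solution of Eq. (3) therefore has $|\lambda|<1$, and hence $\lambda=O(V^{-1}+V^{-\nu\theta})$.

Next replace $A$ by $A'=A-a_0-(Va_1/\kappa_2)(k_0-\langle k_0\rangle)$. By Eq. (3), $\langle A'\rangle_q=\langle A\rangle_q-a_0$. The coefficients $a_n$ of $A'$ vanish for $n=0,1$, and for $n\ge2$ they are

$$
\alpha_n=a_n-a_1\kappa_{n+1}/\kappa_2.
$$

The same expansion gives

$$
\frac{I_\nu[A']}{\mathcal N_\nu}=-\frac{\alpha_2}{2\tilde\kappa_2}+\frac{\alpha_4}{8\kappa_2^2}-\frac{5\alpha_3\kappa_3}{12\kappa_2^3}-\frac{5\alpha_2\kappa_4}{16\kappa_2^3}+\frac{35\alpha_2\kappa_3^2}{48\kappa_2^4}+O\big(|\lambda|V^{-2}+V^{-3}+V^{-1/2-\nu\theta}\big).
$$

Inserting this and Eq. (18) into Eq. (6) proves the following.

**Main result.** *Assume (C) and (R). Let $0<q<1$, $\nu=1/(1-q)$ and $0<\theta<1/(d+2\sigma)$. The self-consistent ensemble labeled by $\beta$ has*

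$$
\tilde\beta=\beta+\frac1{\beta\kappa_2}-\frac{\kappa_3}{2\kappa_2^2}+O(V^{-2}+V^{-\nu\theta}).
\tag{20}
$$

*For every local observable, and in particular for every $n$-particle Green function at fixed arguments,*

$$
\langle A\rangle_q=\langle A\rangle-\frac{\alpha_2}{2\kappa_2}+\frac{\nu\,\alpha_2}{2\beta^2\kappa_2^2}+M+O(V^{-3}+V^{-1/2-\nu\theta}),
\tag{21}
$$

$$
M=\frac{\alpha_4}{8\kappa_2^2}-\frac{5\alpha_3\kappa_3}{12\kappa_2^3}-\frac{\alpha_2\kappa_4}{4\kappa_2^3}+\frac{5\alpha_2\kappa_3^2}{8\kappa_2^4}.
$$

All coefficients are finite-volume Gibbs quantities at the real inverse temperature $\beta$. Since $\partial_\beta\kappa_2=-\kappa_3$, we have

$$
-\frac{\alpha_2}{2\kappa_2}=\mathcal L\langle A\rangle,\qquad\mathcal L=-\frac12\,\partial_\beta\,\frac1{\kappa_2}\,\partial_\beta,
$$

so Eq. (21) is Eq. (1). The operator $\mathcal L$ obeys the product rule

$$
\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf-\frac{\partial_\beta f\,\partial_\beta g}{\kappa_2}.
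\tag{22}
$$

**Verification of (R).** Suppose first that $dm$ has a nonzero absolutely continuous part. Then $\eta(t)>0$ for $t\neq0$, and $\eta(t)\ge c|t|$ near zero. The Riemann–Lebesgue lemma keeps $\eta$ away from zero at infinity. So (R) holds with $\sigma=0$.

Such spectral information is not needed in general, because of the following statement.

*Fix $\beta$, and let (C) hold uniformly for $\mu$ in a compact interval $J$. Suppose $[H,\Psi_0]$ is not a multiple of $\Psi_0$. Then for almost every $\mu\in J$, (R) holds with every $\sigma>s_d:=\max(1,d/2)$.*

The hypothesis on $H$ holds whenever the chosen mode hops, as in the Hubbard and XXZ models.

For the proof, work on the infinite lattice and write $\|Z\|_\mu^2=\langle Z^\dagger Z\rangle_\infty$ at chemical potential $\mu$. Let $\varphi(t)$ evolve with $H$, so that $\eta(t)=\|e^{i\mu t}\varphi(t)-\varphi\|_\mu$.

The limit state is a KMS state on a simple algebra, and is therefore faithful [19]. If $dm$ were concentrated at one point $\omega_0$, we would have $\|[H,\Psi_0]+\omega_0\Psi_0\|_\mu=0$, contrary to hypothesis. Hence $\varphi$ and $\dot\varphi(0)$ have a positive definite Gram matrix. This matrix is continuous in $\mu$, since $\partial_\mu\langle Z\rangle=\beta\langle Z;N\rangle$ is bounded for local observables by Eq. (8). Taylor's formula now gives a $t_0>0$ such that

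$$
\|e^{i\vartheta}\varphi(t)-\varphi\|_\mu\ge c\,(|t|+|e^{i\vartheta}-1|)
\qquad(|t|\le t_0,\ \vartheta\in\mathbb R,\ \mu\in J).
\tag{23}
$$

Next we compare the states at nearby values of $\mu$. Let $u$ be large, $|t|\le2u$ and $\epsilon>0$. Let $Z$ be $e^{i\vartheta}\varphi(t)-\varphi$ with the dynamics truncated at radius $R=u\ln^2u$, which costs $O(u^{-\infty})$. Let $N'$ be the particle number in $\Lambda_0(2R)$ minus its mean. By Eq. (4),

$$
\partial_\mu\langle Z^\dagger Z\rangle=\beta\langle N'Z^\dagger Z\rangle+O(u^{-\infty}).
$$

The bounded positive operator $Z^\dagger Z$ commutes with $N'$. By Eq. (10), the probability that $|N'|>u^{d/2+\epsilon}$ is $O(u^{-\infty})$. The derivative is thus at most $\beta u^{d/2+\epsilon}\langle Z^\dagger Z\rangle+O(u^{-\infty})$ in modulus. Integrating in $\mu$ and letting $L\to\infty$ gives

$$
\|Z\|_\mu\le C\|Z\|_{\mu'}+O(u^{-\infty})\qquad\text{for }|\mu-\mu'|\le u^{-s_d-\epsilon}.
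\tag{24}
$$

Take $\sigma=s_d+2\epsilon$, and call $(\mu,t)\in J\times[u,2u]$ *bad* if $\eta(t)\le u^{-\sigma}$ at that $\mu$. Cover this region by $O(u^{1+s_d+\epsilon})$ rectangles with sides $u^{-s_d-\epsilon}$ and $t_0$. If $(\mu,t)$ and $(\mu',t')$ are bad points of one rectangle, Eq. (24), the triangle inequality and stationarity give

$$
\|e^{i(\mu t-\mu't')}\varphi(t-t')-\varphi\|_\mu\le Cu^{-\sigma}.
$$

By Eq. (23), $|t-t'|\le Cu^{-\sigma}$, and then $|e^{i(\mu-\mu')t}-1|\le Cu^{-\sigma}$. Since $|(\mu-\mu')t|\le2u^{-\epsilon}$, it follows that $|\mu-\mu'|\le Cu^{-\sigma-1}$.

Summing over the rectangles, the values of $\mu$ that occur in bad points have measure $O(u^{-\epsilon})$. This is summable over $u=2^j$. By the Borel–Cantelli lemma, almost every $\mu$ has $\eta(t)>t^{-\sigma}$ for all large $t$.

For such $\mu$, the even continuous function $\eta$ vanishes only at $t=0$, because any other zero would recur at all its multiples. Equation (23) covers small $t$. Letting $\epsilon\to0$ along a sequence completes the proof.

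**Range and sharpness.** The remainder in Eq. (21) is $o(1/V)$ when $\nu\theta>1/2$. This gives the following ranges.

| Case | $\theta$ is any number below | The $1/V$ term is established for |
|---|---|---|
| Almost every $\mu$, $d=1$ | $1/3$ | $1/3<q<1$ |
| Almost every $\mu$, $d\ge2$ | $1/(2d)$ | $1-1/d<q<1$ |
| $dm$ has an absolutely continuous part | $1/d$ | $\max(0,1-2/d)<q<1$ |

When $\nu\theta>3/2$ the remainder is $o(V^{-2})$, and Eq. (21) also identifies the first $q$-dependent term.

The rate $1/V$ is attained in every model covered by the table. Take $A=k_0k_x$. Since $\partial_\beta\langle k_0\rangle=-\kappa_2/V$, Eq. (22) gives

$$
\mathcal L\langle A\rangle=-\kappa_2/V^2+\mathcal L\langle k_0;k_x\rangle.
$$

By Eq. (8), the first two $\beta$-derivatives of $\langle k_0;k_x\rangle$ tend to zero as $|x|\to\infty$, uniformly in $L$. For a large fixed $x$, therefore, $|\langle A\rangle_q-\langle A\rangle|\ge c/V$ for all large $V$.

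Property (R) cannot simply be dropped. Take $K=N$ with one mode per site, and let $1/(e^\beta+1)$ be irrational. Suppose that $\tilde\beta\to\beta$. Then $E=V/(e^\beta+1)+\nu/\beta+o(1)$, which is equidistributed modulo 1 by Weyl's theorem. Put $\Pi(E)=\sum_{j\in\mathbb Z}w_{\nu+1}(E-j)$. Equation (6), the de Moivre–Laplace theorem and $w_{\nu+1}'=w_\nu-\beta w_{\nu+1}$ give

$$
\tilde\beta-\beta=\Pi'(E)/\Pi(E)+o(1).
$$

But $\Pi$ is not constant, since its Fourier coefficients are $(\beta-2\pi ij)^{-\nu-1}$. This is a contradiction, so in this example the renormalized temperature does not converge to the Gibbs temperature.

**The microcanonical ensemble.** Equations (18) and (19) also hold for $\nu=1$. The uniform state on the shell $E-\Delta<K\le E$ corresponds to the weight $w_1(y)-e^{-\beta\Delta}w_1(y-\Delta)$. Under (C) and (R), for fixed $\Delta>0$ and bounded $E-\langle K\rangle$, they therefore give

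$$
\langle A\rangle_{\rm shell}-\langle A\rangle=O(V^{-1}+V^{-1/2-\theta}).
\tag{25}
$$

For the present class of systems, this improves the rate of Ref. [9] by a power of $V$.

## III. LINEAR RESPONSE FUNCTIONS

From now on, assume (C) and (R), take $\nu\theta>1/2$, and put $\varepsilon_V=V^{-2}+V^{-1/2-\nu\theta}=o(1/V)$. Let $A$ and $B$ be neutral Hermitian operators of fixed finite support.

The response of $B$ to a probe coupled to $A$ is $\tilde\phi^{(q)}_{BA}(t)=-i\langle[A,B(t)]\rangle_q$ [1]. The commutator is a local observable, so at fixed $t$ Eq. (21) gives

$$
\tilde\phi^{(q)}_{BA}(t)=(1+\mathcal L)\,\phi^{(1)}_{BA}(t)+O(\varepsilon_V).
\tag{26}
$$

The fluctuation–dissipation relation, which remains a contour integral in Ref. [1], can also be made explicit. Define the scattering function by $\langle A(t)A\rangle_q=\int e^{-i\omega t}\tilde S^{(q)}(\omega)\,d\omega$. In the Gibbs state the relation is equivalent to $S^{(1)}(-\omega)=e^{-\beta\omega}S^{(1)}(\omega)$.

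Integrate against a fixed Gaussian resolution function $g(\omega)$ of arbitrary center and width. Both $g(-\omega)$ and $g(\omega)e^{-\beta\omega}$ are Gaussians. Their integrals against $\tilde S^{(q)}$ are thus means of local observables, to which Eq. (21) applies. After this integration,

$$
\begin{aligned}
\tilde S^{(q)}(-\omega)-e^{-\beta\omega}\tilde S^{(q)}(\omega)
&=\mathcal L\big(e^{-\beta\omega}S^{(1)}\big)-e^{-\beta\omega}\mathcal LS^{(1)}+O(\varepsilon_V)\\
&=\frac{\omega e^{-\beta\omega}}{\kappa_2}\left(\frac{\partial}{\partial\beta}-\frac\omega2+\frac{\kappa_3}{2\kappa_2}\right)S^{(1)}(\omega)+O(\varepsilon_V),
\end{aligned}
\tag{27}
$$

where Eq. (22) was used in the second line. The violation of detailed balance is $O(1/V)$, and its leading term does not depend on $q$. Related finite-size corrections were obtained for isolated systems from the eigenstate thermalization hypothesis [20], which is not used here.

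## IV. TRANSPORT EQUATION

The collisionless Boltzmann equation of Ref. [1] rests on a Hartree factorization of the two-particle $q$-Green function. We can now compute how the choice of ensemble affects the error of that step.

Take spinless fermions with

$$
H=\sum_{x,y}h_{x-y}\Psi_x^\dagger\Psi_y+\frac12\sum_{x,y}v_{x-y}\,n_xn_y,
$$

where $h$ and $v$ have finite range, $v$ is even, and $v_0=0$. Prepare the system in the ensemble of Eq. (2), and switch on a bounded potential $\sum_xU(x,t)n_x$ at $t=0$. The Lieb–Robinson bound holds for the driven dynamics [12], so Eq. (21) applies to the nonequilibrium Green functions at fixed times.

Let $f_q(x,x')=\langle\Psi_{x'}^\dagger(t)\Psi_x(t)\rangle_q$ and $n_q(y)=f_q(y,y)$. The Heisenberg equations give exactly

$$
i\,\partial_tf_q-[\,h+U+v*n_q,\ f_q\,]=\mathcal I_q,
\tag{28}
$$

$$
\mathcal I_q(x,x')=\sum_y(v_{x-y}-v_{x'-y})\left[\langle\Psi_{x'}^\dagger n_y\Psi_x\rangle_q-f_q(x,x')\,n_q(y)\right],
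$$

with all operators taken at time $t$. The Hartree approximation sets $\mathcal I_q=0$.

The sum has finitely many terms. Apply Eq. (21) to each mean in it, and Eq. (22) to the product $f_qn_q$. For fixed $x$, $x'$ and $t$ this gives

$$
\mathcal I_q=(1+\mathcal L)\,\mathcal I_1-\frac1{\kappa_2}\,[\,v*\partial_\beta n_1,\ \partial_\beta f_1\,]+O(\varepsilon_V),
\tag{29}
$$

where the index 1 refers to the Gibbs initial state. The Hartree closure thus has the same error in both ensembles as $V\to\infty$. At order $1/V$, the Tsallis ensemble adds a term that depends only on one-particle Gibbs quantities.

## V. SUMMARY AND CONCLUSIONS

In this paper the contour representation and the self-consistency condition of Ref. [1] have been evaluated for interacting quantum lattice systems, with the results given in Eqs. (20) and (21). For any model with hopping in the class of Sec. II, they hold for almost every chemical potential, at each temperature in one dimension and at each sufficiently high temperature in any dimension. In the tabulated ranges of $q$, the Green functions, the response functions and the transport equation differ from their Gibbs counterparts by explicit terms of order $1/V$. Since those terms do not contain $q$, local measurements on such systems cannot determine $q$ at that accuracy.

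The main tool, Eq. (14), concerns only the Gibbs state. It also yields the improved microcanonical estimate of Eq. (25).

The derivation does not cover $q>1$, long-range forces, continuum or unbounded bosonic systems, or times that grow with the volume. Below the tabulated thresholds it gives only the bound $O(V^{-1/2-\nu\theta})$ on the deviation. Whether those thresholds can be lowered is left open.
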